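\documentclass[11pt,fleqn]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathop{{}\mathbb E}}
\newcommand{\la}{\lambda}

\title{Optimal bounds on $\ell_q$ norms of noisy functions for all $q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Samorodnitsky's inequality bounds the $\ell_q$ norm of a nonnegative function after noise by the geometric mean of the $\ell_q$ norms of its conditional expectations, given a random set of coordinates of density $\la$. The smallest admissible $\la$ was known for $q\ge 2$. We determine it for every $q>1$, every noise rate and every finite probability space, which settles a problem left open by Abawonse, H\k{a}z\l{}a and O'Donnell.

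\noindent On the boolean cube with noise $\epsilon$, the answer is $(1-2\epsilon)^2$ precisely when $q\le(\sqrt{13}-1)/2$. Above this threshold noisy subcubes are extremal, and we find exactly when subcubes themselves are. We also obtain the optimal $\la$ in the reverse inequality, for every $q<1$.
\end{abstract}

\section{Introduction}

This paper is about a family of inequalities, due to Samorodnitsky \cite{S16,S19,S20}, which compare two ways of smoothing a function on a product space: adding noise to all the coordinates, and averaging out a random set of coordinates. The comparison is made in the $\ell_q$ norm, and its strength is measured by a single parameter $\la$. The best value of $\la$ was found in \cite{S20} for the boolean cube and integer $q\ge2$, and in \cite{AHO} for all finite probability spaces and real $q\ge 2$. The range $1<q<2$ heads the list of open directions in \cite{AHO}. Here we find the best value for all $q$.

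We need some notation. Let $(\Omega,\mu)$ be a finite probability space with at least two points, all of positive mass. Expectations and norms on $\Omega^n$ refer to the product measure. For $0\le\rho\le1$, let $(T_\rho f)(\omega)$ be the expectation of $f(\omega')$, where independently for each $i$ we set $\omega'_i=\omega_i$ with probability $\rho$, and otherwise draw $\omega'_i$ from $\mu$. On the boolean cube, flipping each bit with probability $\epsilon$ corresponds to $\rho=1-2\epsilon$. We write $S\sim\la$ for a random subset of $[n]$ containing each element independently with probability $\la$, and $\E(f|S)$ for the function obtained by averaging $f$ over the coordinates outside $S$.

Let $p$ be the smallest mass of a point of $\Omega$, and let $\alpha=(1-p)/p\ge1$. The boolean cube is the case $p=1/2$. Fix a point of mass $p$. For $0\le x\le 1$, let $f_x:\Omega\to\mathbb R$ be equal to $1+\alpha x$ at this point and to $1-x$ elsewhere. Then $\E f_x=1$ and $T_\rho f_x=f_{\rho x}$. Put
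\[
H(x)~=~\E f_x^q~=~p(1+\alpha x)^q+(1-p)(1-x)^q .
\]

Our main result consists of the next two theorems.

\begin{theorem}\label{thm:main}
Let $q>1$ be real, let $0<\rho<1$, and let $F=\ln H$. Every nonnegative function $f\not\equiv0$ on $\Omega^n$ satisfies
\begin{equation}\label{eq:main}
\ln\|T_\rho f\|_q~\le~\E_{S\sim\la}\ln\|\E(f|S)\|_q ,
\end{equation}
where
\begin{equation}\label{eq:lambda}
\la~=~\la(\rho)~=~\sup_{0<x<1}\frac{F(\rho x)}{F(x)} .
\end{equation}
For every $(\Omega,\mu)$ and every $n\ge 1$, the inequality is false with any smaller $\la$.
\end{theorem}

The second theorem locates the supremum. Let
\[
\kappa(x)=\frac{xF'(x)}{F(x)},\qquad q_0=\frac{\sqrt{13}-1}{2},\qquad q_1(p)=\frac{2\ln(1/p)}{2\ln(1/p)-(1-p)}\in(1,2).
\]

\begin{theorem}\label{thm:value}
In the setting of Theorem~\ref{thm:main}, the following holds.
\begin{enumerate}
\item If $p=1/2$ and $q\le q_0$, then $\la=\rho^2$.
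\item In all other cases with $q<2$ we have $\la=F(\rho x_*)/F(x_*)>\rho^2$ for a unique $x_*\in(0,1]$. If $\kappa(\rho)\ge\kappa(1)$, then $x_*=1$. Otherwise $x_*$ is the unique root in $(0,1)$ of $\kappa(\rho x)=\kappa(x)$.

Moreover, $\kappa(\rho)\ge\kappa(1)$ if and only if $q>q_1(p)$ and $\rho\le\rho_*$, where $\rho_*$ is the unique root in $(0,1)$ of $\kappa(\rho_*)=\kappa(1)$.
\item If $q\ge2$, then $\la=F(\rho)/F(1)$.
\end{enumerate}
\end{theorem}

Thus on the boolean cube there are two thresholds below $2$, namely $q_0\approx1.303$ and $q_1=\frac{4\ln2}{4\ln2-1}\approx1.564$. Up to $q_0$ the answer is $(1-2\epsilon)^2$. Beyond $q_0$, equality in (\ref{eq:main}) holds for the noisy subcubes $T_{x_*}1_K$, where $K$ is a subcube and $x_*=1$ for $q \ge 2$. (Both sides of (\ref{eq:main}) are additive under tensor products.) The formula of \cite{S20},
\[
\la~=~1+\frac1{q-1}\log_2\big(\epsilon^q+(1-\epsilon)^q\big),
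\]
gives the answer exactly when $q\ge2$, or when $q_1<q<2$ and $\epsilon\ge(1-\rho_*)/2$.

The third case of Theorem~\ref{thm:value} is the theorem of \cite{AHO}. We include it because our method gives a short proof. For $1<q<2$ on the cube, (\ref{eq:main}) was proved in \cite{S19} with $\la=\rho^{\,t}$, where $t=\frac{2-2^{2-q}}{(q-1)\ln2}<2$. The value $\rho^2$ was known in the limit $q\to1$, where norms are replaced by entropy \cite{S16,PW}. By \cite{AHO,VEG}, the best $\la$ is the contraction coefficient of $T_\rho$ at $\mu$ for the R\'enyi divergence of order $q$. Vandenbroucque, Esposito and Gastpar \cite{VEG} prove structural properties of such coefficients, and bounds on them, for general channels. Theorems~\ref{thm:main} and~\ref{thm:value} compute the coefficient of $T_\rho$.

For $q<1$ the inequality is reversed. As usual, $\|f\|_q=(\E f^q)^{1/q}$ for $q \ne 0$, and $\|f\|_0=\exp\E\ln f$.

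\begin{theorem}\label{thm:reverse}
Let $q<1$ and $0<\rho<1$. Define $\la$ by (\ref{eq:lambda}), with $F=\ln H$ if $q<0$, with $F(x)=-\E\ln f_x$ if $q=0$, and with $F=1-H$ if $0<q<1$. Every positive function $f$ on $\Omega^n$ satisfies
\begin{equation}\label{eq:reverse}
\ln\|T_\rho f\|_q~\ge~\E_{S\sim\la}\ln\|\E(f|S)\|_q ,
\end{equation}
and no smaller $\la$ works for all $n$. On the boolean cube, $\la=\rho^2$ if and only if $q\ge-(\sqrt{13}+1)/2$.
\end{theorem}

For $0<q<1$, inequality (\ref{eq:reverse}) follows from \cite{VEG} with $\la$ replaced by the input-independent $\chi^2$ contraction coefficient of the channel. On the cube this already gives $\rho^2$. In this range of $q$ our proof of optimality uses functions of many variables.

\begin{remark}
The passage from one variable to $n$ variables is taken from \cite{S20}, see also \cite{AHO,VEG}. In one variable we compare $f$ with a two-valued random variable, using the classical interpolation argument for Chebyshev systems \cite{KS}. A reduction to two values was carried out in \cite{AHO} for $q\ge2$. For entropy and uniform $\mu$, the extremal role of the functions $f_x$ was shown by Gu and Polyanskiy \cite{GP}. On the cube no such reduction is needed, and the new content is Theorem~\ref{thm:value}. The proof in \cite{S20} amounts to showing that $\kappa$ decreases, which fails for $1<q<2$. We show that $\kappa$ has at most one turning point, by counting the crossings of a solution of a Riccati equation with algebraic curves, in the spirit of \cite{Kh}.
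\end{remark}

The new values of $\la$ can be inserted in the coding bound of \cite{S19}.

\begin{proposition}\label{pro:codes}
Let $C\subseteq\{0,1\}^n$ be a linear code, and let $r_C(S)$ be the dimension of its projection on $S$. Let $Y$ be the output of $\mathrm{BSC}(\epsilon)$, $0<\epsilon<1/2$, on a uniformly random codeword. For $q>1$, the R\'enyi entropy of $Y$ of order $q$, in bits, is at least
\[
n-\E_{S\sim\la}\big(|S|-r_C(S)\big),
\]
where $\la$ is given by Theorem~\ref{thm:value} with $p=1/2$ and $\rho=1-2\epsilon$.
\end{proposition}

This is (\ref{eq:main}) for $f=\frac{2^n}{|C|}1_C$, since $\|\E(f|S)\|_q^q=2^{(q-1)(|S|-r_C(S))}$. For Reed--Muller codes of rate $R\ge\la$ the expectation is $o(n)$, as observed in \cite{S19} using \cite{KKMPSU}. So for $R\ge(1-2\epsilon)^2$ the output has R\'enyi entropy $n-o(n)$ for all orders up to $q_0$. Under this condition on $R$, \cite{S19} gives the same conclusion for Shannon entropy.

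Section~\ref{sec:main} contains the proofs of the inequalities in Theorems~\ref{thm:main} and~\ref{thm:reverse} and of their optimality. The supremum (\ref{eq:lambda}) is analyzed in Section~\ref{sec:value}, which yields Theorem~\ref{thm:value} and the last sentence of Theorem~\ref{thm:reverse}.

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:reverse}}\label{sec:main}

Both inequalities come from one statement, which covers all real $q$ and allows a different noise rate in each coordinate. Let
\[
\varphi(t)~=~\begin{cases} t^q & q<0\text{ or }q>1,\\ -\ln t & q=0,\\ -t^q & 0<q<1,\\ t\ln t& q=1,\end{cases}
\qquad\qquad
J(f)~=~\begin{cases}\ln\E\varphi(f) & q\notin[0,1],\\ \E\varphi(f) & q\in[0,1].\end{cases}
\]
In every case $\varphi''(t)$ is a positive multiple of $t^{q-2}$. Set $F(x)=J(f_x)-J(1)$, in agreement with the introduction, and define $\la(\rho)$ by (\ref{eq:lambda}). The function $x\mapsto\E\varphi(f_x)$ is strictly convex and has derivative $0$ at $0$. Hence both it and $F$ are strictly increasing on $[0,1)$, and $0\le\la(\rho)\le1$.

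Let $E_i$ denote averaging over the $i$th coordinate. Given $\vec\rho\in[0,1]^n$, put $T^{(i)}=\rho_i\,\mathrm{Id}+(1-\rho_i)E_i$ and $T_{\vec\rho}=T^{(1)}\cdots T^{(n)}$.

\begin{theorem}\label{thm:general}
For every real $q$ and every positive function $f$ on $\Omega^n$,
\[
J(T_{\vec\rho}f)~\le~\E_{S}J\big(\E(f|S)\big),
\]
where $S$ contains each $i$ independently with probability $\la_i=\la(\rho_i)$.
\end{theorem}

The main step is the case $n=1$.

\begin{proposition}\label{pro:one}
For every positive function $g$ on $\Omega$ and every $0\le\rho\le1$, with $\la=\la(\rho)$,
\[
J(T_\rho g)~\le~(1-\la)J(\E g)+\la J(g).
\]
If $q\ge2$, then $\la=F(\rho)/F(1)$.
\end{proposition}

Its proof is postponed to Section~\ref{sec:one}. We first derive the theorems from it.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We claim that every positive $h$ on $\Omega^n$ satisfies
\begin{equation}\label{eq:step}
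J(T^{(i)}h)~\le~(1-\la_i)J(E_ih)+\la_iJ(h).
\end{equation}
Apply Proposition~\ref{pro:one} in the $i$th coordinate, keeping the others fixed. For $q\in[0,1]$, averaging over the other coordinates gives (\ref{eq:step}). For $q\notin[0,1]$ we get the pointwise bound
\[
E_i\big[(T^{(i)}h)^q\big]~\le~\big((E_ih)^q\big)^{1-\la_i}\big(E_i[h^q]\big)^{\la_i},
\]
and (\ref{eq:step}) follows by H\"older's inequality. All the operators $T^{(i)}$ and $E_j$ commute, so we may use (\ref{eq:step}) for $i=1,\dots,n$ in turn. The $i$th use replaces $T^{(i)}$ by the identity with weight $\la_i$, and by $E_i$ with weight $1-\la_i$. Since $\E(f|S)=\big(\prod_{i\notin S}E_i\big)f$, the theorem follows.
\end{proof}

For $q\notin[0,1]$ we have $J(f)=q\ln\|f\|_q$, and for $q=0$ we have $J(f)=-\ln\|f\|_0$. This gives (\ref{eq:reverse}) for $q\le0$. It also gives (\ref{eq:main}) for positive $f$, and by continuity for nonnegative $f$. For $0<q<1$, Theorem~\ref{thm:general} says that $\|T_\rho f\|_q^q\ge\E_S\|\E(f|S)\|_q^q$, which implies (\ref{eq:reverse}) by concavity of the logarithm.

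We turn to optimality. Suppose that (\ref{eq:main}) or (\ref{eq:reverse}) holds with a parameter $\la'\in[0,1]$, and fix $0<x<1$. We have to show that $F(\rho x)\le\la'F(x)$. If $q>1$ or $q\le0$, this is just the assumed inequality for $f(\omega)=f_x(\omega_1)$.

Now let $0<q<1$, and write $h=H(x)\in(0,1)$. Let $d$ be a positive integer, and let $\pi_k=\binom dk(\la')^k(1-\la')^{d-k}$. By the binomial theorem there is a $k$ with
\[
\pi_kh^k~\ge~\frac{(1-\la'+\la'h)^d}{d+1}.
\]
Let $N=\lceil d/\pi_k\rceil\le(d+1)/\pi_k$. Split $n=Nd$ coordinates into blocks $B_1,\dots,B_N$ of size $d$, and take
\[
f(\omega)~=~\sum_{j=1}^N\ \prod_{i\in B_j}f_x(\omega_i).
\]
Since $t^q$ is subadditive, $\|T_\rho f\|_q^q\le N\cdot H(\rho x)^d$. Keeping only one summand of $f$ shows that $\|\E(f|S)\|_q^q\ge h^{M}$, where $M=\min_j|S\cap B_j|$. For $S\sim\la'$ we have $\Pr(M>k)\le(1-\pi_k)^N\le e^{-d}$, so $\E M\le k+de^{-d}\le k+1$. Thus (\ref{eq:reverse}) gives $N\cdot H(\rho x)^d\ge h^{k+1}$, and hence
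\[
H(\rho x)^d~\ge~\frac{h}{(d+1)^2}\,(1-\la'+\la'h)^d .
\]
Taking $d$th roots and letting $d\to\infty$, we get $1-H(\rho x)\le\la'(1-H(x))$, as required. \qed

\subsection{Proof of Proposition~\ref{pro:one}}\label{sec:one}

The claim is trivial if $\rho\in\{0,1\}$, and the inequality is trivial for constant $g$. It is also unaffected by multiplying $g$ by a positive constant. So let $0<\rho<1$, and let $g$ be nonconstant with $\E g=1$. Then $\varphi(T_\rho g)=\psi(g)$, where $\psi(t)=\varphi(1-\rho+\rho t)$.

\begin{lemma}\label{lem:compare}
Let $X$ be a positive random variable with finitely many values, and let $Y$ take values in $\{a,b\}$, where $a<b$. Suppose that $\E X=\E Y$ and $\E\varphi(X)=\E\varphi(Y)$. Then $\E\psi(X)\le\E\psi(Y)$ in each of the following cases:
\begin{enumerate}
\item $q<2$, $a>0$ and $X\le b$;
\item $q\ge2$ and $a=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
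The ratio
\[
w(t)~=~\frac{\psi''(t)}{\varphi''(t)}~=~\rho^2\Big(\rho+\frac{1-\rho}{t}\Big)^{q-2}
\]
is increasing on $(0,\infty)$ in the first case, and nonincreasing in the second. Choose constants so that $G(t)=\psi(t)-c_0-c_1t-c_2\varphi(t)$ satisfies $G(a)=G(b)=0$, together with $G'(a)=0$ in the first case and $G'(b)=0$ in the second. This linear system is solvable, because a tangent line of the strictly convex function $\varphi$ meets its graph only once. By Rolle's theorem, $G''(t_0)=0$ for some $t_0\in(a,b)$. Therefore $G''=(w-w(t_0))\,\varphi''$.

In the first case $G$ is concave on $(0,t_0]$ and has a double zero at $a$, so $G\le0$ there. On $[t_0,b]$ it is convex and nonpositive at both ends, so again $G\le0$. In the second case $G$ is concave on $[t_0,\infty)$ with a double zero at $b$, and convex on $[0,t_0]$ with $G(0)=0$. The same reasoning gives $G\le0$ on $[0,\infty)$. In both cases $\E G(X)\le0=\E G(Y)$, which is the claim.
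\end{proof}

\textbf{The case $q<2$.} We have $\E\varphi(g)>\varphi(1)=\E\varphi(f_0)$. We also have $\E\varphi(g)<\lim_{x\to1}\E\varphi(f_x)$. Indeed, the limit is infinite for $q\le0$. For $q>0$ it is the value at $1$ of the chord of $\varphi$ over $[0,1/p]$, while $g$ has mean $1$ and values in $(0,1/p)$. Hence $\E\varphi(g)=\E\varphi(f_x)$ for some $0<x<1$.

Write $\max g=1+\alpha y$, where $0<y<1$. The distribution of $g$ has mass at least $p$ at this value. If we remove mass $p$ from it, the remaining mass $1-p$ has mean $1-y$. By Jensen's inequality,
\[
\E\varphi(f_x)~=~\E\varphi(g)~\ge~p\,\varphi(1+\alpha y)+(1-p)\,\varphi(1-y)~=~\E\varphi(f_y).
\]
So $y\le x$, that is, $g\le1+\alpha x$. Lemma~\ref{lem:compare} applies to $X=g$ and $Y=f_x$, and gives $J(T_\rho g)\le J(f_{\rho x})$. Therefore
\[
J(T_\rho g)-J(1)~\le~F(\rho x)~\le~\la F(x)~=~\la\big(J(g)-J(1)\big).
\]

\textbf{The case $q\ge2$.} Define $k$ by $k^{q-1}=\E g^q$. Since $1<\E g^q\le(\max g)^{q-1}$, we have $1<k\le1/p$. Let $Y$ be $k$ with probability $1/k$, and $0$ otherwise. By Lemma~\ref{lem:compare},
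\[
\E(T_\rho g)^q~\le~\psi(0)+\frac{\psi(k)-\psi(0)}{k}~=~(1-\rho)^q+q\rho\int_0^1(1-\rho+\rho\theta k)^{q-1}\,d\theta~=:~\Psi(k).
\]
For each $\theta$ the integrand is a log-convex function of $\ln k$. Sums and integrals preserve log-convexity, so $\ln\Psi$ is a convex function of $\ln k$. We have $\Psi(1)=1$, $\Psi(1/p)=H(\rho)$ and $F(1)=(q-1)\ln(1/p)$. Hence
\[
J(T_\rho g)~\le~\ln\Psi(k)~\le~\frac{\ln k}{\ln(1/p)}\,F(\rho)~=~\frac{F(\rho)}{F(1)}\,J(g).
\]
Taking $g=f_x$ shows that $\la\le F(\rho)/F(1)$. Letting $x\to1$ in (\ref{eq:lambda}) gives the opposite inequality. \qed

\section{Proof of Theorem~\ref{thm:value}}\label{sec:value}

The third case is contained in Proposition~\ref{pro:one}. For $q\notin[0,1]$, expanding $F=\ln H$ at $0$ gives
\begin{equation}\label{eq:taylor}
\frac{2F(x)}{q(q-1)\alpha x^2}~=~\begin{cases}1+\frac{(q-2)(\alpha-1)}{3}\,x+O(x^2)&\text{if }p<1/2,\\[3pt]
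1+\frac{3-q-q^2}{6}\,x^2+O(x^4)&\text{if }p=1/2.\end{cases}
\end{equation}
The following lemma proves the first case of the theorem, and also the last sentence of Theorem~\ref{thm:reverse}.

\begin{lemma}\label{lem:cube}
Let $p=1/2$, $q\ne1$ and $0<\rho<1$. Then $\la=\rho^2$ if and only if $q^2+q\le3$.
\end{lemma}

\begin{proof}
The ratio $F(\rho x)/F(x)$ tends to $\rho^2$ as $x\to0$. If $q^2+q>3$, it exceeds $\rho^2$ for small $x$, by (\ref{eq:taylor}). So it suffices to show that $F(x)/x^2$ is nondecreasing when $q^2+q\le3$. For $0\le q<1$ this is clear, since $F$ is a power series in $x^2$ with nonnegative coefficients and no constant term.

Let $q\notin[0,1]$. By continuity in $q$ we may assume that $q^2+q<3$. Put $W=F'(x)/x$. Since $F(x)/x^2=\int_0^1\theta\,W(\theta x)\,d\theta$, it is enough to show that $W$ increases. The identity $(1-x^2)H''+2(q-1)xH'=q(q-1)H$ translates into
\[
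x(1-x^2)W'~=~q(q-1)-W-x^2WB,\qquad\text{where}\quad B=2q-3+(1-x^2)W .
\]
By (\ref{eq:taylor}), $W(0)=q(q-1)>0$, and $W'>0$ for small $x>0$. Suppose that $W'$ has a first zero in $(0,1)$. At that point $W>q(q-1)$, and so $B<0$. Differentiating the last equation there gives $x(1-x^2)W''=-2xWB+2x^3W^2>0$. This is impossible, as $W'$ is positive to the left of the point.
\end{proof}

From now on $1<q<2$. The function $F$ is analytic on $[0,1)$, and $F'$ is continuous and positive on $(0,1]$. Let
\[
m(x)~=~\frac{xF''(x)}{F'(x)} .
\]
As $x\to0$ we have $m\to1$ and $\kappa\to2$. As $x\to1$ we have $F'\to q(1-p)$ and $F''\to+\infty$, so $m\to+\infty$. The key fact is the following.

\begin{proposition}\label{pro:shape}
The function $m$ has no local maximum in $(0,1)$.
\end{proposition}

We prove it in Section~\ref{sec:shape}, and now use it to settle the second case of the theorem. By the proposition, $m$ strictly decreases on an initial interval, possibly empty, and strictly increases afterwards. The function $U=(1+m)F-xF'$ satisfies
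\[
U(0)=0,\qquad U'=m'F,\qquad x\kappa'=\kappa\,(1+m-\kappa)=\kappa\,U/F,
\]
and $U\to+\infty$ as $x\to1$. Hence there is $z\in[0,1)$ such that $\kappa$ strictly decreases on $[0,z]$ and strictly increases on $[z,1]$. We are assuming that $p<1/2$ or $q>q_0$. So (\ref{eq:taylor}) shows that $\kappa<2$ for small $x>0$, and therefore $z>0$.

Let $R(x)=F(\rho x)/F(x)$. Then $R(0+)=\rho^2$ and
\[
\frac{xR'(x)}{R(x)}~=~\kappa(\rho x)-\kappa(x).
\]
Within $(0,1]$, the right-hand side is positive for $x\le z$, strictly decreasing for $z\le x\le z/\rho$, and negative for $x\ge z/\rho$. If $\kappa(\rho)\ge\kappa(1)$, it is therefore positive on all of $(0,1)$. Otherwise it has exactly one zero in $(0,1)$, where it changes from positive to negative. This gives the description of $x_*$, and shows that $R(x_*)>\rho^2$.

Finally, $\kappa$ falls from $2$ to $\kappa(z)$ and then rises to
\[
\kappa(1)~=~\frac{q(1-p)}{(q-1)\ln(1/p)} .
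\]
If $\kappa(1)\ge2$, no $\rho\in(0,1)$ satisfies $\kappa(\rho)\ge\kappa(1)$. If $\kappa(1)<2$, which is the same as $q>q_1(p)$, then such $\rho$ form an interval $(0,\rho_*]$, with equality only at $\rho_*$. \qed

\subsection{Proof of Proposition~\ref{pro:shape}}\label{sec:shape}

Write $s=q-1$ and $r=2-q$, so that $r,s>0$ and $r+s=1$. Let $D=x\frac{d}{dx}$, and put
\[
u=\frac{x}{1-x},\qquad v=\frac{\alpha x}{1+\alpha x},\qquad L=u-v,\qquad P=uv,\qquad \beta=\frac{xF'}{q}.
\]
From $Du=u(1+u)$ and $Dv=v(1-v)$, and from the definition of $m$, we get
\begin{equation}\label{eq:system}
DL=L+L^2+2P,\qquad DP=(2+L)P,\qquad D\beta=(1+m)\beta .
\end{equation}
Since $\alpha\ge1$, we have $L/P=1/v-1/u=2-(1-1/\alpha)/x\le2$, that is,
\begin{equation}\label{eq:LP}
L~\le~2P .
\end{equation}

Let $Z$ be the random variable equal to $v$ with probability $p(1+\alpha x)^q/H(x)$, and to $-u$ otherwise. Then $xH'/H=q\E Z$ and $x^2H''/H=qs\E Z^2$. Thus $\beta=\E Z$ and $m\beta=s\E Z^2-q\beta^2$. It follows that $0<\beta<v<1$, and that $\beta(m+\beta)=s\operatorname{Var}Z>0$. Using also $Z^2=P-LZ$, we obtain
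\begin{equation}\label{eq:riccati}
m+\beta>0,\qquad m>-1,\qquad \beta\,(m+q\beta+sL)=sP .
\end{equation}

The last equation will be differentiated both along the solution $\beta$ and along curves on which $m$ is held constant. For real $b,c$ with $b+c>0$ define
\[
\Lambda_c(b)=2qb+2c-\frac{c(1+c)}{b+c},\qquad \ell_c(b)=\frac{\Lambda_c(b)}{r},\qquad A_c(b)=\ell_c(b)+\frac{c+qb}{s},
\]
\[
\Gamma_c(b)~=~r\big(\ell_c(b)+\ell_c(b)^2+2bA_c(b)\big)-(1+c)\,b\,\Lambda_c'(b),
\]
where the prime is the derivative in $b$.

\begin{lemma}\label{lem:flow}
Let $b(x)>0$ and $c(x)$ be smooth functions with $b+c>0$ and $b\,(c+qb+sL)=sP$. Let $\Sigma=rL-\Lambda_c(b)$. Then
\begin{equation}\label{eq:flow}
Dc+\Big(q+\frac{sP}{b^2}\Big)\big(Db-(1+c)b\big)~=~(b+c)\,\Sigma .
\end{equation}
At any point where $Dc=\Sigma=0$, we have $L=\ell_c(b)$, $P=bA_c(b)$ and $D\Sigma=\Gamma_c(b)$.
\end{lemma}

\begin{proof}
Differentiate $c=sP/b-qb-sL$ using (\ref{eq:system}). The left-hand side of (\ref{eq:flow}) becomes
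\[
\frac{sP}{b}\,(1+L-c-2b)-sL(1+L)-q(1+c)b .
\]
Substituting $sP/b=c+qb+sL$, and using $1-s=q-2s=r$, we get
\[
rL(b+c)+c(1-c)-2(q+1)bc-2qb^2~=~(b+c)(rL-2qb-2c)+c(1+c),
\]
which is $(b+c)\Sigma$. If $\Sigma=0$, then $L=\ell_c(b)$, and hence $P=bA_c(b)$. If also $Dc=0$, then $Db=(1+c)b$ by (\ref{eq:flow}). So $D\Sigma=r(L+L^2+2P)-(1+c)b\Lambda_c'(b)=\Gamma_c(b)$.
\end{proof}

We need to know the sign of $\Gamma_c$. By definition,
\[
r\Gamma_c~=~\Lambda_c^2+r(1+2b)\Lambda_c+\frac{2r^2}{s}\,b(c+qb)-r(1+c)\,b\,\Lambda_c' .
\]
Write $\gamma=b+c$ and $k=c(1+c)$, so that $\Lambda_c=2q\gamma-2sc-k/\gamma$ and $\Lambda_c'=2q+k/\gamma^2$. Collecting powers of $\gamma$, we find that $Q_c(b)=r\gamma^2\,\Gamma_c(b)$ is the quartic
\begin{equation}\label{eq:Q}
Q_c(b)~=~\frac{2q^3}{s}\,b\gamma^3-2qc(c+2)\,\gamma^2+k\big((1+3s)c-2r\big)\gamma+(1+r)k^2 .
\end{equation}
In powers of $b$ it reads
\begin{equation}\label{eq:Qb}
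Q_c(b)~=~\frac{2q^3}{s}\big(b^4+3cb^3\big)+2qc\Big(\frac{3q^2c}{s}-c-2\Big)b^2+a_1b+c^2(1-c)(s-c),
\end{equation}
where the value of the coefficient $a_1$ will not matter.

\begin{lemma}\label{lem:Q}
Let $0<c<1$ and $0<b_1<b_2$. If $A_c(b_1)>0$ and $Q_c(b_1)\ge0$, then $Q_c(b_2)>0$.
\end{lemma}

\begin{proof}
If $c\ge s$, the coefficients of $b^4$, $b^3$ and $b^2$ in (\ref{eq:Qb}) are positive, and the constant term is nonpositive. So $Q_c(b)/b$ is strictly increasing for $b>0$, and the claim follows.

Let $c<s$. On $[0,\infty)$ we have $\Lambda_c'>0$, so $A_c$ is strictly increasing. Since $A_c(0)=(c-s)/(rs)<0$, it has a zero $b_0\in(0,b_1)$. At the point $\bar b=(s-c)/q$ we have $c+q\bar b=s$ and $\Lambda_c(\bar b)=2s-qc/s>2s-q=-r$. Thus $A_c(\bar b)>0$, and $b_0<\bar b$. It follows that
\[
\ell_c(b_0)~=~-\frac{c+qb_0}{s}~\in~(-1,0).
\]
The definition of $\Gamma_c$ now shows that $Q_c(b_0)<0$. Since $Q_c(0)>0$, there is a root in $(0,b_0)$. The number of roots in $(b_0,\infty)$, counted with multiplicity, is odd. It cannot be three, because the sum of all four roots is $-3c<0$. So there is exactly one. It is at most $b_1$, and $Q_c$ is positive to the right of it.
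\end{proof}

Suppose now that $m$ has a local maximum at $x_0\in(0,1)$. By (\ref{eq:riccati}), Lemma~\ref{lem:flow} applies to the pair $(b,c)=(\beta,m)$. Together with (\ref{eq:system}), it gives
\begin{equation}\label{eq:Dm}
Dm~=~(\beta+m)\big(rL-\Lambda_m(\beta)\big).
\end{equation}
At $x_0$ the second factor vanishes, and $0\ge D^2m=(\beta+m)\,\Gamma_m(\beta)$. Hence $\Gamma_m(\beta)\le0$ at $x_0$. There are three cases, according to the value $m(x_0)$.

\begin{enumerate}
\item $-1<m(x_0)\le0$.

Take $c=m(x_0)$ and $b=\beta(x_0)$ in (\ref{eq:Q}). Then $b,\gamma>0$ and $k\le0$. The first term is positive and the other three are nonnegative, so $\Gamma_c(b)>0$. This is a contradiction.

\item $m(x_0)\ge1$.

Again take $c=m(x_0)$ and $b=\beta(x_0)$, and write $\Lambda=\Lambda_c(b)=rL$. The function $\Lambda_c$ is concave and strictly increasing on $[0,\infty)$, and $\Lambda_c(0)=c-1\ge0$. Hence $\Lambda>c-1$ and $b\Lambda_c'(b)\le\Lambda$. By (\ref{eq:LP}), and since $r<1$,
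\[
\Gamma_c(b)~\ge~r(2L+L^2)-(1+c)\Lambda~\ge~\Lambda\,(\Lambda+1-c)~>~0 .
\]
This is again a contradiction.

\item $0<m(x_0)<1$.

As $m$ is analytic and nonconstant, the maximum is strict, and $m$ has at most countably many critical values. Choose a noncritical value $c\in(0,m(x_0))$ so close to $m(x_0)$ that $m$ takes values below $c$ on both sides of $x_0$. Since $m(0+)=1>c$, there are points $y_1<y_2<y_3$ with
\[
m(y_1)=m(y_2)=m(y_3)=c,\qquad m'(y_1)<0,\quad m'(y_2)>0,\quad m'(y_3)<0 .
\]
Keep $c$ constant, and let $b(x)$ be the unique positive root of $qb^2+(c+sL)b-sP=0$. It is a smooth function of $x$, and Lemma~\ref{lem:flow} applies with $Dc\equiv0$. Let $\Sigma=rL-\Lambda_c(b)$. By (\ref{eq:riccati}) we have $b(y_i)=\beta(y_i)$. So (\ref{eq:Dm}) gives $\Sigma(y_1)<0$, $\Sigma(y_2)>0$ and $\Sigma(y_3)<0$.

Let $(x_1,x_2)\subset(y_1,y_3)$ be the maximal interval around $y_2$ on which $\Sigma>0$, and let $b_i=b(x_i)$. On this interval $Db>(1+c)b>0$ by (\ref{eq:flow}), so $b_1<b_2$. At its endpoints $\Sigma=0$, and $D\Sigma(x_1)\ge0\ge D\Sigma(x_2)$. By Lemma~\ref{lem:flow},
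\[
A_c(b_1)=\frac{P(x_1)}{b_1}>0,\qquad Q_c(b_1)\ge0,\qquad Q_c(b_2)\le0 .
\]
This contradicts Lemma~\ref{lem:Q}.
\end{enumerate}

So $m$ has no local maximum, and the proof is complete. \qed

\end{document}
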